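\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array,url}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}

\title[Superrigidity in codimension 4]{A short proof of birational superrigidity \\ for Fano 3-folds of codimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
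We give a short proof of Okada's theorems on the birational superrigidity of quasi-smooth prime Fano $3$-folds of codimension $4$ and of numerical types $\#25$, $\#166$, $\#282$ and $\#308$.
All maximal singularities are excluded by one weighted B\'ezout inequality.
For $\#282$, the two cluster formats are treated together, under a hypothesis that concerns only two monomials in the equations.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We work over $\mbC$.
A Fano $3$-fold $X$ with $\mbQ$-factorial terminal singularities is called {\it prime} if $-K_X$ generates its class group.
Minimal generators of the ring
\[
R = \bigoplus_{d \ge 0} H^0 (X, -d K_X)
\]
embed $X$ in a weighted projective space, and the {\it codimension} of $X$ refers to this embedding.
One says that $X$ is {\it quasi-smooth} if $\Spec R$ is smooth away from its vertex, and {\it birationally superrigid} if every birational map from $X$ to a Mori fiber space is an isomorphism.

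For superrigidity in codimension at most $3$ we refer to \cite{IM, CPR, CP, OkadaI, AO, Okada26}.
In codimension $4$, the database \cite{GRDB} lists five numerical types without a projection center.
One of them consists of the smooth Fano $3$-folds of degree $10$, which are not superrigid \cite{DIM}.
The others are $\#25$, $\#166$, $\#282$ and $\#308$; their data are recalled in Table~\ref{table:data}.
Coughlan and Ducat \cite{CD} constructed examples of types $\#25$ and $\#282$, the latter in two cluster formats, and Takagi \cite{Takagi} constructed examples of type $\#308$.
The purpose of this note is to give a simpler proof of the following two theorems of Okada \cite{Okada}.

\begin{Thm} \label{mainthm1}
A quasi-smooth prime Fano $3$-fold of codimension $4$ and numerical type $\#282$ is birationally superrigid if it is in $\mathsf{G}_2^{(4)}$ format, or if it is general in $\mathsf{C}_2$ format.
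\end{Thm}

Here ``general'' stands for the same explicit condition as in \cite{Okada}; see Section~\ref{sec:formats}.

\begin{Thm} \label{mainthm2}
Every quasi-smooth prime Fano $3$-fold of codimension $4$ and numerical type $\#25$, $\#166$ or $\#308$ is birationally superrigid.
\end{Thm}

The proof in \cite{Okada} treats curves, smooth points and singular points by different methods.
Smooth points are excluded through the $4n^2$-inequality, and singular points through three criteria on the Kawamata blowup.
For $\#282$ it also computes, in each format, a curve and an exceptional divisor from the equations.

We use none of these criteria.
From birational geometry we need only the Noether--Fano inequality, Kawamata's theorem on extractions from quotient singularities, and Kawamata--Viehweg vanishing.
The proof rests on two observations.
\begin{itemize}
\item In all four types, the four coordinates of lowest weight have no common zero on $X$.
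B\'ezout's theorem, applied to forms in these coordinates, then excludes at once all curves, all smooth points, and all singular points with three exceptions (Proposition~\ref{prop:common}).
Two of the exceptions take a few more lines each.
\item The last exception is the point of index $6$ in type $\#282$.
It lies on a curve of degree $1/7$.
This degree is so small that all components of the curve pass through the point of index $7$, and irreducibility can be read off from the tangent space there.
An induction on degree finishes the proof.
The resulting Theorem~\ref{thm:282} contains Theorem~\ref{mainthm1} and does not refer to a format.
\end{itemize}

Several ingredients come from earlier work.
Isolating a point by forms of low degree is the method of \cite{CPR}.
Lemma~\ref{lem:excl} is a version of it, close to \cite[Lemma~3.14]{KOW} and \cite[Section~2.1]{Okada26}.
The local estimate in Lemma~\ref{lem:bezout} is well known; see \cite{KOP} for weighted inequalities of this kind in birational rigidity.
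Vanishing ratios and the estimate \eqref{eq:residue} are used in \cite{AO, Okada}.
At the three exceptional points we borrow from \cite{Okada} the choice of forms for $\#25$ (with one form added), the division into two cases for $\#308$, and the choice of the curve for $\#282$.
No exclusion result from these papers is assumed.

\section{Birational superrigidity and vanishing ratios}

In this section $X \subset \mbP = \mbP (a_0, \dots, a_N)$ is a quasi-smooth prime Fano $3$-fold, embedded as above, with coordinates $x_0, \dots, x_N$.
We put $A = -K_X$.
A {\it form} is a homogeneous element of $R$, and the {\it equations} of $X$ are fixed homogeneous generators of its ideal.
We identify a member of $|dA|$ with a form of degree $d$ defining it.
Since $A$ is ample, a closed subset of $X$ that misses one of the divisors $(x_i = 0)$ is finite.

\subsection{Basic properties}

We recall the standard orbifold chart at a point $\msp \in X$.
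Choose $x_i$ with $x_i (\msp) \ne 0$ and a point $o$ over $\msp$ on the smooth $3$-fold $U = (x_i = 1) \subset \Spec R$.
Then $(o \in U) \to (\msp \in X)$ is the index one cover.
Its group is $\mu_m$, where the index $m$ of $\msp$ is the greatest common divisor of the weights of the coordinates that do not vanish at $\msp$.
A form of degree $d$ restricts to a function on $U$ of character $d \bmod m$.
There are local coordinates $z_1, z_2, z_3$ at $o$ with characters
\[
(b_1, b_2, b_3) =
\begin{cases}
(1,1,1) & \text{if $\msp$ is smooth, that is, $m = 1$}, \\
(1, a, m-a) & \text{if $\msp$ is of type $\frac{1}{m} (1, a, m-a)$}.
\end{cases}
\]
(The characters add up to $1$ modulo $m$ because $R$ is graded by $-K_X$.)

For $h \in \mcO := \mbC \{z_1, z_2, z_3\}$, let $\nu (h)$ be the least weight of a monomial in $h$, where $z_j$ has weight $b_j$.
At a smooth point this is the multiplicity.
Write $\overline{d}$ for the representative of $d \bmod m$ in $\{1, \dots, m\}$.
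A non-zero form $f$ of degree $d$ that vanishes at $\msp$ satisfies
\begin{equation} \label{eq:residue}
\nu (f) \equiv d \pmod{m}, \quad \text{and hence} \quad \nu (f) \ge \overline{d}.
\end{equation}

\begin{Def}
The {\it vanishing ratio} at $\msp$ of a form $f$ of positive degree is $\rho (f) = \nu (f)/\deg f$.
We call $\msp$ a {\it maximal point} if there is a movable linear system $\mcM \subset |nA|$, $n > 0$, all of whose members have $\rho > 1$ at $\msp$.
We also set
\[
\theta = \theta (\msp) = m \, b_1 b_2 b_3 \, (A^3).
\]
\end{Def}

The usual criterion for superrigidity takes the following form.

\begin{Thm} \label{thm:NF}
If $X$ has no maximal point, then it is birationally superrigid.
\end{Thm}

\begin{proof}
Suppose that $X$ is not superrigid.
The Noether--Fano inequality \cite[Theorem~4.2 and Proposition~2.10]{Corti} gives a movable system $\mcM \subset |nA|$ and an extremal divisorial contraction $\varphi \colon Y \to X$, with $Y$ terminal, such that $\ord_E (\mcM) > n a_E$.
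Here $E$ is the exceptional divisor and $a_E$ is its discrepancy.

A pair $(X, \frac{1}{n} D)$ with $D$ effective is canonical near any smooth point $\msp$ where $\mult_{\msp} D \le n$.
So if $\varphi (E)$ contains a smooth point of $X$, that point is maximal.
Otherwise $\varphi (E)$ is a point of type $\frac{1}{m} (1, a, m-a)$, and by \cite{Kawamata} $\varphi$ is the weighted blowup with weights $\frac{1}{m} (1, a, m-a)$.
Then $a_E = 1/m$ and $\ord_E = \nu/m$, so this point is maximal.
\end{proof}

\begin{Lem} \label{lem:bezout}
Let $f_1, f_2, f_3$ be forms of degrees $d_1, d_2, d_3$ that vanish at $\msp$ and have finitely many common zeros on $X$.
If $h_1, h_2, h_3 \in \mcO$ generate the ideal $(f_1, f_2, f_3) \mcO$, then
\[
\nu (h_1) \nu (h_2) \nu (h_3) \le \theta \, d_1 d_2 d_3.
\]
In particular $\rho (f_1) \rho (f_2) \rho (f_3) \le \theta$.
\end{Lem}

\begin{proof}
Put $\ell = \dim_{\mbC} \mcO/(h_1, h_2, h_3)$.
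The intersection number of the three divisors $(f_j = 0)$ is a sum of positive local terms, and the term at $\msp$ is $\ell/m$.
Thus $\ell \le m d_1 d_2 d_3 (A^3)$.
The substitution $z_j = y_j^{b_j}$ is finite and flat of degree $b_1 b_2 b_3$, and it turns $\nu$ into the multiplicity at the origin.
The local intersection number of three surfaces in $\mbC^3$ is at least the product of their multiplicities \cite[Corollary~12.4]{Fulton}.
Hence $\nu (h_1) \nu (h_2) \nu (h_3) \le b_1 b_2 b_3 \ell$.
\end{proof}

\begin{Lem} \label{lem:excl}
Let $g_1, \dots, g_k$ be forms with finitely many common zeros on $X$ and with vanishing ratios at least $e > 0$ at $\msp$.
Then $\msp$ is not maximal in either of the following cases.
\begin{enumerate}
\item $e \ge \theta$.
\item $e \rho (h) \ge \theta$ for some non-zero form $h$ of positive degree.
\end{enumerate}
\end{Lem}

\begin{proof}
Suppose that $\msp$ is maximal for a system $\mcM$.
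In case (1), any $h \in \mcM$ satisfies (2), so we may assume (2).
Choose $f \in \mcM$ having no common component with $h$.
Raise the $g_j$ to powers of one degree and let $g$ be a general linear combination of these powers.
Then $\rho (g) \ge e$, and $g$ does not vanish identically on any curve in $(f = h = 0)$.
Lemma~\ref{lem:bezout} gives the contradiction $\theta \ge \rho (f) \rho (g) \rho (h) > e \rho (h) \ge \theta$.
\end{proof}

\subsection{Coordinate subspaces of the weighted projective space}

The next lemma lets us find the forms $g_j$ without knowing the equations.

\begin{Lem} \label{lem:torus}
Let $\Pi \subset \mbP$ be a coordinate subspace.
Suppose that the restriction to $\Pi$ of each equation of $X$ is also homogeneous for the ordinary grading, in which all variables have degree $1$.
If $X$ meets $\Pi$, then $X$ has a point whose index is the weight of one of the coordinates of $\Pi$.
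\end{Lem}

\begin{proof}
The affine cone over $X \cap \Pi$ is closed, and it is stable under both weighted and ordinary scaling.
Take a point $(\xi_j) \ne 0$ on it, and let $a$ be the least weight $a_j$ with $\xi_j \ne 0$.
The cone contains $(\lambda^{a_j - a} \xi_j)$ for all $\lambda \ne 0$, so it contains the limit as $\lambda \to 0$.
This limit is non-zero and all its non-zero coordinates have weight $a$.
It defines a point of index $a$.
\end{proof}

\section{Exclusion by numerical data} \label{sec:num}

From now on $X$ is a quasi-smooth prime Fano $3$-fold of codimension $4$ of one of the numerical types in Table~\ref{table:data} (see \cite{GRDB} and \cite[Section~3]{Okada}).
There are nine equations, and we need only the range in which their degrees lie.
In the last column, $m_a$ denotes a point of type $\frac{1}{m} (1, a, m-a)$.
As in \cite{CD, Okada}, we also write $p, q, r, s, t, u, v, w$ for $x_0, \dots, x_7$.

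\begin{table}[ht]
\caption{Numerical data}
\label{table:data}
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clccl}
\hline
Type & $a_0, \dots, a_7$ & Degrees & $(A^3)$ & Singular points \\
\hline
$\#25$ & $2,5,6,7,8,9,10,11$ & $16$--$22$ & $1/70$ & $7 \times 2_1,\ 5_1,\ 7_2$ \\
$\#166$ & $2,2,3,3,4,4,5,5$ & $8$--$10$ & $1/6$ & $11 \times 2_1,\ 3_1$ \\
$\#282$ & $1,6,6,7,8,9,10,11$ & $16$--$22$ & $1/42$ & $2 \times 2_1,\ 2 \times 3_1,\ 6_1,\ 7_1$ \\
$\#308$ & $1,5,6,6,7,8,9,10$ & $14$--$20$ & $1/30$ & $2_1,\ 3_1,\ 5_2,\ 2 \times 6_1$ \\
\hline
\end{tabular}
\end{table}

\subsection{All four numerical types}

\begin{Lem} \label{lem:four}
The forms $p, q, r, s$ have no common zero on $X$.
\end{Lem}

\begin{proof}
The degree $d$ of each equation satisfies $a_7 < d < 3 a_4$.
Hence the equations restrict to ordinary quadratic forms on $\Pi = (p = q = r = s = 0)$.
Every point of $X$ has index less than $a_4$, so $X \cap \Pi = \emptyset$ by Lemma~\ref{lem:torus}.
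\end{proof}

\begin{Prop} \label{prop:common}
At every point $\msp \in X$ there are three forms with finitely many common zeros whose vanishing ratios are at least the number $e$ in Table~\ref{table:ratio}.
Consequently, the only possible maximal points are the point of index $5$ in types $\#25$ and $\#308$, and the point of index $6$ in type $\#282$.
\end{Prop}

\begin{table}[ht]
\caption{The pairs $(e, \theta)$ at a point of index $m$; a star marks $e < \theta$}
\label{table:ratio}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccc}
\hline
Type & $m=1$ & $m=2$ & $m=3$ & $m=5$ & $m=6$ & $m=7$ \\
\hline
$\#25$ & $(\frac{1}{42}, \frac{1}{70})$ & $(\frac{1}{7}, \frac{1}{35})$ & & $(\frac{1}{6}, \frac{2}{7})^*$ & & $(1,1)$ \\
$\#166$ & $(\frac{1}{6}, \frac{1}{6})$ & $(\frac{1}{3}, \frac{1}{3})$ & $(1,1)$ & & & \\
$\#282$ & $(\frac{1}{42}, \frac{1}{42})$ & $(\frac{1}{7}, \frac{1}{21})$ & $(\frac{1}{7}, \frac{1}{7})$ & & $(\frac{1}{7}, \frac{5}{7})^*$ & $(1,1)$ \\
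$\#308$ & $(\frac{1}{30}, \frac{1}{30})$ & $(\frac{1}{5}, \frac{1}{15})$ & $(\frac{2}{5}, \frac{1}{5})$ & $(\frac{1}{6}, 1)^*$ & $(1,1)$ & \\
\hline
\end{tabular}
\end{table}

\begin{proof}
By Lemma~\ref{lem:four} there is $i \le 3$ with $x_i (\msp) \ne 0$.
For $j \le 3$, $j \ne i$, put $g_j = x_j$ if $x_j (\msp) = 0$, and otherwise put
\[
g_j = x_j^{l/a_j} - c_j x_i^{l/a_i}, \qquad l = \lcm (a_i, a_j),
\]
with $c_j \in \mbC$ chosen so that $g_j (\msp) = 0$.
By Lemma~\ref{lem:four}, the common zero set of the three forms $g_j$ misses $(x_i = 0)$, so it is finite.

If $m = 1$, then
\[
\rho (g_j) \ge e := 1/\max_{k, k' \le 3} \lcm (a_k, a_{k'}).
\]
If $m > 1$, then a binomial occurs only when $m$ divides both $a_i$ and $a_j$.
Whenever two of $a_0, \dots, a_3$ have a common factor, one of them divides the other.
Thus $\deg g_j \in \{a_0, \dots, a_3\}$, and \eqref{eq:residue} gives
\[
\rho (g_j) \ge e := \min_{k \le 3} \overline{a_k}/a_k.
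\]
These are the values in Table~\ref{table:ratio}.
Lemma~\ref{lem:excl}(1) applies to every entry without a star.
\end{proof}

\subsection{Numerical type $\#25$}

\begin{Prop} \label{prop:25}
In type $\#25$, the point $\msp$ of index $5$ is not maximal.
\end{Prop}

\begin{proof}
Only $q$ and $v$ can be non-zero at $\msp$, and $q (\msp) \ne 0$.
After subtracting a multiple of $q^2$ from $v$ we have $v (\msp) = 0$.
By \eqref{eq:residue}, the forms $p, s, t, u, v$ have vanishing ratios at least $1, \frac{2}{7}, \frac{3}{8}, \frac{4}{9}, \frac{1}{2}$, and so at least $\theta = \frac{2}{7}$.

The monomials in $r, w$ of degree between $16$ and $22$ are $rw$, $r^3$ and $w^2$, and their degrees are distinct.
As $X$ has no point of index $6$ or $11$, Lemma~\ref{lem:torus} shows that $X$ misses the line with coordinates $r, w$.
So the common zero set of $p, s, t, u, v$ on $X$ misses $(q = 0)$ and is finite.
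Now apply Lemma~\ref{lem:excl}(1).
\end{proof}

\subsection{Numerical type $\#308$}

\begin{Prop} \label{prop:308}
In type $\#308$, the point $\msp$ of index $5$ is not maximal.
\end{Prop}

\begin{proof}
Here $\theta = 1$ and $(b_1, b_2, b_3) = (1,2,3)$.
The forms $p, r, s$ vanish at $\msp$, and $q$ does not.
By \eqref{eq:residue}, either $\nu (p) \ge 6$ or $\nu (p) = 1$.

If $\nu (p) \ge 6$, apply Lemma~\ref{lem:excl}(2) to $h = p$ and the forms of Proposition~\ref{prop:common}, for which $e = 1/6$.

Suppose that $\nu (p) = 1$.
As $z_1$ is the only monomial of weight $1$, there are $\alpha, \beta \in \mbC$ such that $r - \alpha p q$ and $s - \beta p q$ have $\nu > 1$, hence $\nu \ge 6$ by \eqref{eq:residue}.
These two forms and $p$ have vanishing ratios at least $1$.
Their common zero set misses $(q = 0)$ by Lemma~\ref{lem:four}, so Lemma~\ref{lem:excl}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
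By Propositions~\ref{prop:common}, \ref{prop:25} and \ref{prop:308}, $X$ has no maximal point.
Apply Theorem~\ref{thm:NF}.
\end{proof}

\section{Superrigidity of the cluster Fano $3$-folds}

\subsection{Numerical type $\#282$}

The coordinates $p, q, r, s, t, u, v, w$ now have weights $1, 6, 6, 7, 8, 9, 10, 11$.
Let $\msp_r$ and $\msp_s$ be the coordinate points of $r$ and $s$.
The point of index $7$ on $X$ is necessarily $\msp_s$.

\begin{Thm} \label{thm:282}
Let $X$ be of numerical type $\#282$.
Suppose that the monomial $r^3$ appears in none of its equations and that $r s^2$ appears in at least one.
Then $X$ is birationally superrigid.
\end{Thm}

\begin{proof}
The first assumption says that $\msp_r \in X$, so $\msp_r$ is the point of index $6$.
By Theorem~\ref{thm:NF} and Proposition~\ref{prop:common}, it suffices to prove that $\msp_r$ is not maximal.

\smallskip
{\it Step 1: the cotangent space at $\msp_s$.}
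In the chart $s = 1$, the cotangent space has characters $1, 1, 6$.
It is spanned by $p, q, r, t, u, v, w$, of characters $1, 6, 6, 1, 2, 3, 4$, and the relations are the linear parts of the equations.
The equation containing $r s^2$ makes $r$ a multiple of $q$ in this space.
Therefore $p, t, q$ are local coordinates at $\msp_s$.

Moreover $w$ is zero in the cotangent space, so some equation contains a monomial $s^k w$.
Its degree is between $16$ and $22$, so $k = 1$.
The monomials of degree $18$ that involve neither $p$ nor $q$ are $sw$, $tv$, $u^2$ and $r^3$, and the last does not appear.
Hence
\begin{equation} \label{eq:sw}
s w + \alpha t v + \beta u^2 \in (p, q) R \qquad \text{for some $\alpha, \beta \in \mbC$}.
\end{equation}

\smallskip
{\it Step 2: the ideal $(p,q) R$ is prime.}
Kawamata--Viehweg vanishing and Serre duality (see \cite{KM}) give $H^i (X, kA) = 0$ for $i = 1, 2$ and all $k \in \mbZ$, so $R$ is Cohen--Macaulay.
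By Lemma~\ref{lem:four}, $p, q, r, s$ is a system of parameters.
Thus $R/(p,q)$ is Cohen--Macaulay of dimension $2$, and it is enough to show that its spectrum is irreducible and generically reduced.

This spectrum is the cone over the curve $\Gamma = (p = q = 0) \subset X$, and $(A \cdot \Gamma) = 6 (A^3) = 1/7$.
The divisor $6A$ is Cartier away from $\msp_s$, so a curve that misses $\msp_s$ has degree at least $1/6$.
Hence every component of $\Gamma$ passes through $\msp_s$.
By Step 1 the cone over $\Gamma$ is smooth at the points over $\msp_s$.
It is therefore irreducible and generically reduced.

\smallskip
{\it Step 3: restriction to $(p = 0)$ at $\msp_r$.}
From here on we work at $\msp_r$, in the chart $r = 1$.
The functions $p, q, s, t, u, v, w$ have characters $1, 0, 1, 2, 3, 4, 5$, and the cotangent space has characters $1, 1, 5$.
So $p, s, w$ are local coordinates, of weights $1, 1, 5$, and the expansions of $t, u, v$ have no constant or linear terms.

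For a form $f$, let $f_0 \in \mbC \{s, w\}$ be obtained by setting $p = 0$ in the expansion of $f$.
Clearly $\nu (f) \le \nu (f_0)$.
By \eqref{eq:sw}, $q_0$ divides $s w + \alpha t_0 v_0 + \beta u_0^2$, a series whose quadratic part is $sw$.
Together with \eqref{eq:residue} this gives $6 \le \nu (q) \le \nu (q_0) \le \nu (sw) = 6$, that is,
\[
\nu (q) = \nu (q_0) = 6.
\]

\smallskip
{\it Step 4: every form $f$ with $f_0 \ne 0$ satisfies $\nu (f_0) \le \deg f$.}
We use induction on $\deg f$, and we may assume that $f$ vanishes at $\msp_r$.
If $f \notin (p,q) R$, then $p, q, f$ have finitely many common zeros by Step 2.
Since $(p, q, f) \mcO = (p, q, f_0) \mcO$ and $\theta = 5/7$, Lemma~\ref{lem:bezout} gives
\[
6 \, \nu (f_0) \le \tfrac{5}{7} \cdot 6 \deg f.
\]
If instead $f = p g + q h$ with forms $g$ and $h$, then $f_0 = q_0 h_0$, and by induction
\[
\nu (f_0) = 6 + \nu (h_0) \le 6 + \deg h = \deg f.
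\]

\smallskip
Finally, a general member $f$ of a movable linear system has no common component with $(p = 0)$, so $f_0 \ne 0$.
Then $\nu (f) \le \nu (f_0) \le \deg f$, and $\msp_r$ is not maximal.
\end{proof}

\subsection{The $\mathsf{G}_2^{(4)}$ and $\mathsf{C}_2$ formats} \label{sec:formats}

The two formats are those of \cite[Example~5.5]{CD}, and their equations are listed in \cite[Section~4]{Okada}.
We need only the two equations of degree $18$ and one of degree $20$.
In $\mathsf{G}_2^{(4)}$ format these are
\begin{gather*}
t (v + p^2 t) - u Q_9 + q (q r + p^4 t), \qquad
(w + p^4 s) s - P_{12} q + u (u + p^2 s), \\
r s^2 - w u + t P_{12},
\end{gather*}
and in $\mathsf{C}_2$ format they are
\[
r S_6^2 - v R_8 + u^2, \qquad
t Q_{10} - S_6 P_{12} + s w, \qquad
r s^2 - P_{12} R_8 + Q_{10}^2.
\]
Capital letters denote homogeneous polynomials whose degree is the subscript.
The generality condition in Theorem~\ref{mainthm1} is that $q$ appears in $S_6$.

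\begin{proof}[Proof of Theorem~\ref{mainthm1}]
In $\mathsf{C}_2$ format, take $S_6$ as the new coordinate $q$.
Then, in both formats, neither equation of degree $18$ contains $r^3$.
The displayed equation of degree $20$ contains $r s^2$; in $\mathsf{C}_2$ format this term cannot cancel, as no monomial in $r, s$ has degree $8$ or $10$.
So Theorem~\ref{thm:282} applies.
\end{proof}

\section{A further problem}

The first assumption of Theorem~\ref{thm:282} is a normalization: a linear change of $q$ and $r$ always moves the point of index $6$ to $\msp_r$.
The second is what makes the cone over $\Gamma$ smooth over $\msp_s$.
The case where it fails lies outside Theorem~\ref{mainthm1}, and we do not settle it.

\begin{Question}
Is there a quasi-smooth prime Fano $3$-fold of numerical type $\#282$ whose equations contain neither $r^3$ nor $r s^2$ and which is not birationally superrigid?
\end{Question}

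\begin{thebibliography}{99}

\bibitem{AO}
H.~Ahmadinezhad and T.~Okada,
\emph{Birationally rigid Pfaffian Fano 3-folds},
Algebr. Geom. \textbf{5} (2018), 160--199.

\bibitem{GRDB}
G.~Brown, A.~Kasprzyk et al.,
\emph{Graded Ring Database},
\url{http://www.grdb.co.uk}.

\bibitem{CP}
I.~Cheltsov and J.~Park,
\emph{Birationally rigid Fano threefold hypersurfaces},
Mem. Amer. Math. Soc. \textbf{246} (2017).

\bibitem{Corti}
A.~Corti,
\emph{Factoring birational maps of threefolds after Sarkisov},
J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem{CPR}
A.~Corti, A.~Pukhlikov and M.~Reid,
\emph{Fano 3-fold hypersurfaces},
in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 175--258.

\bibitem{CD}
S.~Coughlan and T.~Ducat,
\emph{Constructing Fano 3-folds from cluster varieties of rank 2},
Compos. Math. \textbf{156} (2020), 1873--1914; arXiv:1811.10926.

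\bibitem{DIM}
O.~Debarre, A.~Iliev and L.~Manivel,
\emph{On the period map for prime Fano threefolds of degree 10},
J. Algebraic Geom. \textbf{21} (2012), 21--59.

\bibitem{Fulton}
W.~Fulton,
\emph{Intersection theory},
2nd ed., Springer, 1998.

\bibitem{IM}
V.~A.~Iskovskikh and Yu.~I.~Manin,
\emph{Three-dimensional quartics and counterexamples to the L\"uroth problem},
Mat. Sb. \textbf{86} (1971), 140--166.

\bibitem{Kawamata}
Y.~Kawamata,
\emph{Divisorial contractions to 3-dimensional terminal quotient singularities},
in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.

\bibitem{KOW}
I.-K.~Kim, T.~Okada and J.~Won,
\emph{K-stability of birationally superrigid Fano 3-fold weighted hypersurfaces},
Forum Math. Sigma \textbf{11} (2023); arXiv:2011.07512.

\bibitem{KM}
J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

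\bibitem{KOP}
I.~Krylov, T.~Okada and E.~Paemurru,
\emph{Local inequalities for $cA_k$ singularities},
arXiv:2508.21676.

\bibitem{OkadaI}
T.~Okada,
\emph{Birational Mori fiber structures of $\mbQ$-Fano 3-fold weighted complete intersections},
Proc. Lond. Math. Soc. \textbf{109} (2014), 1549--1600.

\bibitem{Okada}
T.~Okada,
\emph{Birationally superrigid Fano 3-folds of codimension 4},
Algebra Number Theory \textbf{14} (2020), 191--212.
Section numbers refer to arXiv:1901.06689.

\bibitem{Okada26}
T.~Okada,
\emph{K-stability and birational rigidity of Fano 3-fold weighted complete intersections},
arXiv:2609.01389.

\bibitem{Takagi}
H.~Takagi,
\emph{Key varieties for prime $\mbQ$-Fano threefolds related with $\mbP^2 \times \mbP^2$-fibrations. Part II},
arXiv:2111.14328.

\end{thebibliography}

\end{document}
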